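\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{example}[lemma]{Example}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\phi}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\ab}{(\alpha,\beta)}
\newcommand{\pab}{\alpha\phi(\beta/\alpha)}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Connections and Projectively Flat $\ab$-Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of C.~Yu's theorem that locally projectively flat $\ab$-metrics of non-Randers type in dimension $n\geq3$ are deformations of Riemannian metrics of constant curvature along closed conformal $1$-forms. The proof starts from the first variation of length and does not assume Z.~Shen's characterization, on which the original proof rests. It also gives the classification without any hypothesis on the differential of $\|\b\|_\a$.
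\end{abstract}

\section{Introduction}
The smooth version of Hilbert's Fourth Problem \cite{Hi} concerns Finsler metrics whose geodesics are straight lines in suitable local coordinates. Such metrics are called {\it locally projectively flat}. By Beltrami's theorem, the Riemannian ones are the metrics of constant sectional curvature. The Finslerian ones are far more numerous, as the integral-geometric constructions of Busemann and Pogorelov show \cite{Bu,Po}.

An explicit answer is available for {\it $\ab$-metrics} $F=\pab$, where $\a$ is a Riemannian metric, $\b$ is a $1$-form and $\p$ is a function of one variable. A Randers metric $\a+\b$ is locally projectively flat exactly when $\a$ is so and $\b$ is closed \cite{BM}. Other functions $\p$ behave differently. Berwald's metric \cite{Be} on the unit ball,
\begin{equation}\label{Berwald}
F=\frac{\big(\sqrt{(1-|x|^2)|y|^2+\ip xy^2}+\ip xy\big)^2}{(1-|x|^2)^2\sqrt{(1-|x|^2)|y|^2+\ip xy^2}},
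\end{equation}
is projectively flat and has the form $(\a+\b)^2/\a$, but its $\a$ is not projectively flat. Metrics of this form were studied in \cite{MSY,SY}.

The general case in dimension $n\geq3$ was settled in two stages. Z.~Shen \cite{S} proved that, apart from Randers metrics and parallel $1$-forms, projective flatness amounts to an ordinary differential equation for $\p$ together with a coupled system for $\a$ and $\b$. He assumed that $\ud\|\b\|_\a$ vanishes identically or nowhere. C.~Yu \cite{Yu} then solved the coupled system: {\it the pair $\ab$ is an explicit deformation of a pair $(\ba,\bb)$ in which $\ba$ has constant curvature and $\bb$ is closed and conformal.} The analogues for Douglas metrics are in \cite{LSS,Yu2}.

Both stages are computational. The first inserts the spray formula of an $\ab$-metric into the flatness equations and splits the result into components in special coordinates on the tangent space; this method is recalled in \cite[Section 3]{Ya} and used again in \cite{WL}. The second follows the spray coefficients and the covariant derivative of $\b$ through three successive deformations, each with its own transformation formulas.

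We replace each stage by a short argument. In Section \ref{cov} we pair the geodesic equation with vectors orthogonal to the velocity and to $\b$. Shen's system then follows from the divisibility of quadratic forms. In Section \ref{def} we differentiate with respect to a connection that has the geodesics of $F$, instead of the Levi-Civita connection of $\a$. Two identities then give both directions of Yu's main theorem \cite[Theorem 5.4]{Yu}, which is Theorem \ref{main} below. No spray coefficients or Christoffel symbols are computed. The proof of that theorem ends with Section \ref{def}. In Sections \ref{origin} and \ref{class} we derive the equation for $\p$ and recover the classification \cite[Theorem 7.5]{Yu}, now on any connected manifold and with no condition on $\ud\|\b\|_\a$.

The deformation and the normal forms are Yu's, and Proposition \ref{shen} is due to Shen and to Li, Shen and Shen. We also keep their order of deduction, in which $\b$ is first shown to be closed. Divisibility arguments have long been used for particular $\ab$-metrics, in work going back to Matsumoto \cite{Ma}. What is offered here is the shorter proof, which uses none of these results.

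\section{Preliminaries}\label{basic}
Throughout, $F=\a\p(s)$ with $s=\b/\a$ is a Finsler metric on a manifold $M$ of dimension $n\geq3$. Let $a=\ip{\cdot}{\cdot}$ be the metric tensor of $\a$, $\nabla$ its Levi-Civita connection, $B$ the vector field dual to $\b$, and $b=\|\b\|_\a$. Put
$$f(s)=\p(s)-s\p'(s),\qquad r(y)=(\nabla_y\b)(y).$$
We have $\ud\b(X,Y)=(\nabla_X\b)(Y)-(\nabla_Y\b)(X)$. Thus $\b$ is {\it closed and conformal} precisely when $\nabla\b$ is a function times $a$.

At an $\a$-unit vector $y$, the Hessian of $F$ on $y^\perp$ is $f|V|^2+\p''\b(V)^2$. By strong convexity it is positive definite. Taking $V\perp y,B$ and then $V=B-sy$ gives
$$f>0,\qquad f+(b^2-s^2)\p''>0\qquad(|s|\leq b).$$
At each point we may therefore define
$$\omega(s)=\frac{\p''}{f+(b^2-s^2)\p''},\qquad|s|\leq b.$$

Geodesics are regarded as oriented unparametrized curves. Every torsion-free connection is $\nabla+\Gamma$ for a symmetric tensor $\Gamma$, and we write $\Gamma(y)=\Gamma(y,y)$. Adding $\psi(X)Y+\psi(Y)X$ to a connection, for a $1$-form $\psi$, does not change its geodesics. We call $F$ a {\it Douglas metric} if near each point it has the geodesics of a torsion-free connection. A locally projectively flat metric is a Douglas metric, the connection being the flat one of a chart.

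The first lemma is a form of the standard geodesic equation of an $\ab$-metric (cf.\ \cite{CS}).

\begin{lemma}\label{EL}
The metric $F$ has the geodesics of $\nabla+\Gamma$ if and only if, for all unit vectors $y$ and all vectors $V$,
\begin{equation}\label{geo}
\big\langle fN+\p''\,\big(r(y)+\b(N)\big)(B-sy),\,V\big\rangle+\p'\,\ud\b(y,V)=0,
\end{equation}
where $N=-\Gamma(y)+\ip{\Gamma(y)}{y}y$. At a point where $\ud\b=0$ and $\Gamma(y)=\xi(y)y+q(y)B$, this reduces to
\begin{equation}\label{geo2}
(\omega r-q)(B-sy)=0.
\end{equation}
\end{lemma}
\begin{proof}
Take a curve with $\a$-unit tangent $T$ and a compactly supported variation field $V$. Since $\partial F/\partial\a=f$ and $\partial F/\partial\b=\p'$, the first variation of the $F$-length is
$$\int\ip{fT+\p'B}{\nabla_TV}+\p'\,(\nabla_V\b)(T).$$
Integrating by parts and using $f'=-s\p''$, we turn this into
$$-\int\ip{f\nabla_TT+\p''\dot s\,(B-sT)}{V}+\p'\,\ud\b(T,V),\qquad\dot s=r(T)+\b(\nabla_TT).$$
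Along a geodesic of $\nabla+\Gamma$ we have $\nabla_TT=N$. So (\ref{geo}) says that every geodesic of $\nabla+\Gamma$ is a geodesic of $F$. The two families then coincide, because each has exactly one member in each direction. For (\ref{geo2}), substitute $N=-q\,(B-sy)$ and $\b(N)=-q\,(b^2-s^2)$.
\end{proof}

Shen's equation for $\p$ is
\begin{equation}\label{ode}
D(s^2)\,\p''=(k_1+k_2s^2)\,f,\qquad D(t):=1+(k_1+k_3)t+k_2t^2,
\end{equation}
where $k_1,k_2,k_3$ are constants. We need it only on the range of $s$. As in \cite{S,Yu}, it comes with the condition $k_2\neq k_1k_3$, which excludes Randers metrics (see Proposition \ref{odeprop}). To these constants we attach the bilinear forms
$$A=k_1a+k_2\,\b\otimes\b,\qquad C=a+k_3\,\b\otimes\b.$$

\begin{lemma}\label{pos}
Let $\p$ satisfy (\ref{ode}) with $k_2\neq k_1k_3$. At every point, $D>0$ on $[0,b^2]$, the form $C+b^2A$ is positive definite, and
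\begin{equation}\label{omega}
\omega=\frac{A(y,y)}{(C+b^2A)(y,y)}.
\end{equation}
If $b>0$, then $\omega$ is not constant.
\end{lemma}
\begin{proof}
If $D(s^2)=0$, then $k_1+k_2s^2=0$ since $f>0$. Hence $1+k_3s^2=0$ as well, and $k_2=k_1k_3$. So $D$ has no zero on $[0,b^2]$ and is positive there. For unit $y$, equation (\ref{ode}) gives
$$\p''=\frac{f}{D(s^2)}\,A(y,y),\qquad f+(b^2-s^2)\p''=\frac{f}{D(s^2)}\,(C+b^2A)(y,y).$$
This proves the positivity and (\ref{omega}). If $b>0$, then $A$ and $C$ are linearly independent because $k_1k_3-k_2\neq0$, so (\ref{omega}) is not constant.
\end{proof}

\section{The covariant derivative of $\b$}\label{cov}
The next lemma does not assume (\ref{ode}), and it will be used again in Section \ref{origin}.

\begin{lemma}\label{key}
Let $F$ be a Douglas metric. At a point where $b>0$ and $\omega$ is not constant, $\ud\b=0$ and $\omega r$ is a quadratic form in $y$.
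\end{lemma}
\begin{proof}
Let $F$ have the geodesics of $\nabla+\Gamma$, and fix $w\neq0$ with $w\perp B$. Taking $V=w$ in (\ref{geo}) and using homogeneity, we get
\begin{equation}\label{transverse}
\ip{\Gamma(y)}{w}=\frac{\a\p'}{f}\,\ud\b(y,w)\qquad\text{for }0\neq y\in w^\perp.
\end{equation}
Suppose that the linear form $\ud\b(\cdot,w)$ is nonzero on $w^\perp$. The quadratic form on the left vanishes on its kernel and is therefore divisible by it. So $\a\p'/f$ is linear on $w^\perp$. It takes equal values at $v$ and $-v$ when $v\perp B$, hence it equals $c\b$ for a constant $c$. As $w^\perp$ contains $B$ and has dimension at least two, $\p'=csf$ on all of $[-b,b]$. Differentiating gives $(1+cs^2)\p''=cf$, that is, $(1+cb^2)\omega=c$. This makes $\omega$ constant, a contradiction.

Thus $\ud\b(\cdot,w)$ vanishes on $w^\perp$, and also on $w$ by skew-symmetry. The kernel of $\ud\b$ therefore contains the hyperplane $B^\perp$, which forces $\ud\b=0$.

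Now (\ref{transverse}) says that $\ip{\Gamma(y)}{w}=0$ whenever $w\perp y,B$. In an orthonormal basis with $B=be_1$, this means $\Gamma^iy^j=\Gamma^jy^i$ for $i,j\geq2$. Since $n\geq3$, the coordinate $y^2$ divides $\Gamma^2$. So there is a linear form $\xi$ with $\Gamma^j=\xi y^j$ for all $j\geq2$. Hence $\Gamma(y)=\xi(y)y+q(y)B$ with $q$ quadratic, and (\ref{geo2}) gives $\omega r=q$.
\end{proof}

\begin{proposition}\label{shen}
Let $\p$ satisfy (\ref{ode}) with $k_2\neq k_1k_3$. Then $F$ is a Douglas metric if and only if
\begin{equation}\label{nablabeta}
\nabla\b=\tau\,(C+b^2A)
\end{equation}
for a smooth function $\tau$. In this case $F$ has the geodesics of the connection $\nabla_XY+\tau A(X,Y)B$.
\end{proposition}
\begin{proof}
If (\ref{nablabeta}) holds, then $\ud\b=0$, and $\omega r=\tau A(y,y)$ by (\ref{omega}). So (\ref{geo2}) holds for $\Gamma=\tau A\otimes B$.

Conversely, let $F$ be a Douglas metric. At a point where $b>0$, Lemmas \ref{pos} and \ref{key} show that $\nabla\b$ is symmetric and that the polynomial $(C+b^2A)(y,y)$ divides $A(y,y)\,r(y)$. This polynomial is positive definite, hence irreducible over $\RR$. It does not divide $A(y,y)$, since $\omega$ is not constant. So it divides $r$, and $\nabla\b$ is proportional to $C+b^2A$. The same is trivially true in the interior of $\{b=0\}$, and hence everywhere by continuity. The factor $\tau$ is smooth because $C+b^2A$ vanishes nowhere.
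\end{proof}

\section{The deformation}\label{def}
In this section $\p$ satisfies (\ref{ode}) with $k_2\neq k_1k_3$. Put
\begin{equation}\label{eta}
m(t)=k_1+k_3+k_2t,\qquad R(t)=k_3+k_2t,\qquad\eta(t)=\exp\Big(-\int_0^t\frac{R(u)}{2D(u)}\,\ud u\Big),
\end{equation}
so that $D=1+mt$. Unless another argument is shown, these functions are evaluated at $t=b^2$. Yu's deformation is
\begin{equation}\label{bar}
h=a+m\,\b\otimes\b,\qquad\bar a=\eta^{-2}h,\qquad\bb=\eta^{-1}\sqrt D\,\b.
\end{equation}
Since $D>0$, the tensor $\bar a$ is positive definite. It defines a Riemannian metric $\ba$ with Levi-Civita connection $\bar\nabla$. We write $\bar b=\|\bb\|_{\ba}$.

\begin{lemma}\label{inverse}
For a Riemannian metric $\ba$ and a $1$-form $\bb$, the relations (\ref{bar}) are equivalent to
\begin{equation}\label{unbar}
\a=\eta(\bar b^2)\sqrt{\ba^2-\frac{m(\bar b^2)}{D(\bar b^2)}\,\bb^2},\qquad
\b=\frac{\eta(\bar b^2)}{\sqrt{D(\bar b^2)}}\,\bb,
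\end{equation}
and they imply $\bar b=b$.
\end{lemma}
\begin{proof}
If a $1$-form $\theta$ has squared norm $t$ for a metric $g$, it has squared norm $t/(1+ct)$ for $g+c\,\theta\otimes\theta$. With $c=m$, this shows that (\ref{bar}) implies $\bar b=b$. With $c=-m/D$, it shows that (\ref{unbar}) does too. Once $\bar b=b$, each set of relations is a rearrangement of the other.
\end{proof}

\begin{lemma}\label{deform}
For a smooth function $\tau$, equation (\ref{nablabeta}) is equivalent to
\begin{equation}\label{conformal}
\bar\nabla\bb=\tau\eta\sqrt D\,\bar a.
\end{equation}
When they hold, $\ba$ has the geodesics of $\nabla+\tau A\otimes B$.
\end{lemma}
\begin{proof}
Differentiating $t=b^2$ by means of (\ref{nablabeta}), or $t=\bar b^2$ by means of (\ref{conformal}), gives the same relation $\ud t=2\tau D\b$. We may therefore assume it. With $\psi:=\tau R\b$, it yields
$$\ud\log\eta=-\psi,\qquad\ud m=2\tau k_2D\b,\qquad\ud\log\sqrt D=\tau(m+k_2t)\b.$$
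Let $\nabla'$ and $\nabla''$ be any two torsion-free connections related by
$$\nabla''_XY=\nabla'_XY+\psi(X)Y+\psi(Y)X.$$
Then $\nabla''\b=\nabla'\b-2\tau R\,\b\otimes\b$. Since $m+k_2t-R=m-k_3$ and $h=C+(m-k_3)\b\otimes\b$, the product rule gives the first identity:
\begin{equation}\label{id1}
\frac{\eta}{\sqrt D}\Big(\nabla''\bb-\tau\eta\sqrt D\,\bar a\Big)=\nabla'\b+\tau(m-k_3)\,\b\otimes\b-\tau h=\nabla'\b-\tau C.
\end{equation}
If moreover $\nabla'\b=\tau C$, then
\begin{align*}
\eta^2(\nabla''_X\bar a)(Y,Y)&=(\nabla'_Xh)(Y,Y)-2\psi(Y)h(X,Y)\\
&=(\nabla'_Xa)(Y,Y)+2\tau\b(Y)\,\big(k_2D\,\b\otimes\b+mC-Rh\big)(X,Y).
\end{align*}
The last bracket is $A$: its coefficient of $a$ is $m-R=k_1$, and its coefficient of $\b\otimes\b$ is $k_2(D-mt)=k_2$. This gives the second identity:
\begin{equation}\label{id2}
\eta^2\,\nabla''\bar a=(\nabla'-\tau A\otimes B)\,a\qquad\text{whenever }\nabla'\b=\tau C.
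\end{equation}

Observe that (\ref{nablabeta}) is the equation $\nabla'\b=\tau C$ for $\nabla'=\nabla+\tau A\otimes B$. If it holds, choose this $\nabla'$. Then $\nabla''\bar a=0$ by (\ref{id2}), so $\nabla''=\bar\nabla$, and (\ref{id1}) gives (\ref{conformal}).

If instead (\ref{conformal}) holds, choose $\nabla''=\bar\nabla$. Then $\nabla'\b=\tau C$ by (\ref{id1}), and $\nabla'-\tau A\otimes B=\nabla$ by (\ref{id2}). This is (\ref{nablabeta}).

In both cases $\bar\nabla=\nabla''$ has the geodesics of $\nabla'=\nabla+\tau A\otimes B$.
\end{proof}

\begin{theorem}[Yu]\label{main}
Let $F=\pab$ be a Finsler metric in dimension $n\geq3$, where $\p$ satisfies (\ref{ode}) with $k_2\neq k_1k_3$. Then $F$ is locally projectively flat if and only if
\begin{align*}
\a&=\eta(\bar b^2)\sqrt{\ba^2-\frac{k_1+k_3+k_2\bar b^2}{1+(k_1+k_3)\bar b^2+k_2\bar b^4}\,\bb^2},\\
\b&=\frac{\eta(\bar b^2)}{\sqrt{1+(k_1+k_3)\bar b^2+k_2\bar b^4}}\,\bb,
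\end{align*}
where $\ba$ is a locally projectively flat Riemannian metric, $\bb$ is closed and conformal with respect to $\ba$, $\bar b=\|\bb\|_{\ba}$, and $\eta$ is given by (\ref{eta}).
\end{theorem}
\begin{proof}
By Lemma \ref{inverse}, the displayed formulas say that $(\ba,\bb)$ is the pair (\ref{bar}). By Proposition \ref{shen} and Lemma \ref{deform}, $F$ is a Douglas metric if and only if $\bb$ is closed and conformal with respect to $\ba$, and then $F$ and $\ba$ have the same geodesics. So each of the two conditions in the theorem implies that $F$ and $\ba$ have the same geodesics, and each implies the other.
\end{proof}

The factor $\eta$ is elementary. Put $K=k_1+k_3$ and $\Delta=K^2-4k_2$. Since $2R=D'+k_3-k_1$,
$$\eta(t)=D(t)^{-1/4}\exp\Big(\frac{k_1-k_3}{4}\,I(t)\Big),\qquad I(t)=\int_0^t\frac{\ud u}{D(u)},$$
and
$$I(t)=\begin{cases}
\dfrac1{\sqrt\Delta}\log\dfrac{2+(K+\sqrt\Delta)t}{2+(K-\sqrt\Delta)t},&\Delta>0,\\[3mm]
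\dfrac{2t}{2+Kt},&\Delta=0,\\[3mm]
\dfrac2{\sqrt{-\Delta}}\Big(\arctan\dfrac{K+2k_2t}{\sqrt{-\Delta}}-\arctan\dfrac{K}{\sqrt{-\Delta}}\Big),&\Delta<0.
\end{cases}$$
For $k_2=0$ this gives $\eta=e^{-k_3t/2}$ if $K=0$, and $\eta=(1+Kt)^{-k_3/(2K)}$ if $K\neq0$. These two cases and the three with $k_2\neq0$ are the five listed in \cite{Yu}.

\begin{example}
The function $\p=(1+s)^2$ satisfies (\ref{ode}) with $(k_1,k_2,k_3)=(2,0,-3)$. Here $D=1-t$ and $\eta=(1-t)^{-3/2}$. The choice $\ba=|y|$, $\bb=\ip xy$ on the unit ball gives Berwald's metric (\ref{Berwald}).
\end{example}

\section{Origin of Equation (\ref{ode})}\label{origin}
Lemma \ref{key} also shows why (\ref{ode}) must hold. We say that $F$ is of {\it Randers type} if $F=c_1\sqrt{\a^2+c\b^2}+c_2\b$ for constants $c,c_1,c_2$.

\begin{proposition}\label{odeprop}
Let $F$ be a Douglas metric on a connected manifold, and suppose that $\b$ is not parallel. Then $\p$ satisfies (\ref{ode}) on the whole range of $s$, for some constants $k_1,k_2,k_3$. If $k_2=k_1k_3$, then $F$ is of Randers type.
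\end{proposition}
\begin{proof}
The set $U=\{\b\neq0,\ \nabla\b\neq0\}$ is not empty. Fix $x\in U$. We claim that there are numbers $\lambda,\mu,\lambda',\mu'$ with
\begin{equation}\label{mobius}
(\lambda+\mu s^2)\,\omega=\lambda'+\mu's^2\quad\text{on }[-b,b],\qquad(\lambda,\lambda')\neq(0,0).
\end{equation}
This is clear if $\omega$ is constant. Otherwise, by Lemma \ref{key}, $r\neq0$ and $q=\omega r$ is a quadratic form. Choose $s_1,s_2$ with $0<|s_i|<b$ and $\omega(s_1)\neq\omega(s_2)$. The quadratic form $q-\omega(s_i)r$ vanishes on the cone $\b=s_i\a$. For a suitable $c\neq0$, this cone contains $cB+v$ for every unit $v\perp B$. Comparing $v$ with $-v$ shows that the form has no mixed terms, and then that it is constant on the unit sphere of $B^\perp$. So it is a linear combination of $\a^2$ and $\b^2$. As this holds for $i=1,2$, we have $r=\lambda\a^2+\mu\b^2$ and $q=\lambda'\a^2+\mu'\b^2$. Here $\lambda=\lambda'=0$ would make $\omega$ constant, so (\ref{mobius}) is proved.

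By the definition of $\omega$, equation (\ref{mobius}) reads
$$\big\{\lambda+\mu s^2-(b^2-s^2)(\lambda'+\mu's^2)\big\}\,\p''=(\lambda'+\mu's^2)\,f.$$
The constant term $\lambda-b^2\lambda'$ in the braces is nonzero, for otherwise $s=0$ gives $\lambda'=0$ and then $\lambda=0$. Dividing by it, we obtain an equation (\ref{ode}) on $[-b(x),b(x)]$.

The constants may depend on $x$. However, all the rational functions $(k_1+k_2s^2)/D(s^2)$ obtained in this way agree with $\p''/f$ near $s=0$, so they are identical. By continuity, the constants found at one point of $U$ therefore serve for all $|s|\leq\sup_Ub$ in the range of $s$. Moreover, $\sup_Ub=\sup_Mb$. Indeed, $\b$ is parallel on the open set $\{b>\sup_Ub\}$, so $b$ is locally constant there. A nonempty level set of $b$ inside this set would be open and closed in $M$, and would miss $U$, which is impossible.

Finally, if $k_2=k_1k_3$, we cancel the factor $1+k_3s^2$ in (\ref{ode}) and get $(1+k_1s^2)\p''=k_1f$. Since $f>0$, the factor $1+k_1s^2$ has no zero. The solutions are $c_1\sqrt{1+k_1s^2}+c_2s$.
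\end{proof}

\section{Non-uniqueness of expressions and classification}\label{class}
A metric can be written in the form $\pab$ in many ways. We use this freedom, as in \cite{Yu}, to normalize the constants.

\begin{lemma}\label{normal}
Let $\p$ satisfy (\ref{ode}) with $k_2\neq k_1k_3$. Then $F$ has an expression $\pab$ in which (\ref{ode}) holds with $(k_1,k_2,k_3)$ equal to one of
\begin{enumerate}[\rm(a)]
\item $(2\sigma,\,0,\,-2\sigma-1)$, where $\sigma\neq0,-\frac12$;
\item $(2\sigma,\,0,\,-2\sigma)$, where $\sigma=\pm1$;
\item $(0,\,1,\,2\sigma)$, where $|\sigma|<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replacing $\b$ by $\b/v$, for a constant $v\neq0$, changes the triple to $(v^2k_1,v^4k_2,v^2k_3)$. Next, let $u$ be a constant with $1-ub^2>0$, and replace $\a$ by $\check\a=\sqrt{\a^2-u\b^2}$. Put $\check s=\b/\check\a$ and $w=\sqrt{1+u\check s^2}$. Then $s=\check s/w$ and $F=\check\a\check\p(\check s)$ with $\check\p(\check s)=w\p(s)$. Differentiation gives
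$$\check\p-\check s\check\p'=\frac fw,\qquad\check\p''=\frac{\p''}{w^5}+\frac{uf}{w^3}.$$
Multiplying the second formula by $w^4D(s^2)$, we find that $\check\p$ satisfies (\ref{ode}) with the triple
$$(k_1+u,\ k_2+Ku+u^2,\ k_3+u).$$
This change preserves $k_2-k_1k_3$ and $\Delta$.

If $\Delta\geq0$, take $u=-(K+\sqrt\Delta)/2$. Then $1-ut$ is a factor of $D(t)$, so $1-ub^2>0$ by Lemma \ref{pos}. The new triple has $k_2=0$ and $k_1+k_3=-\sqrt\Delta$, and $k_1k_3\neq0$. A suitable $v$ gives (a) when $\Delta>0$ and (b) when $\Delta=0$.

If $\Delta<0$, take $u=-k_1$. We have $1+k_1b^2>0$ because $C+b^2A$ is positive on $B^\perp$. The new triple has $k_1=0$ and $k_3^2<4k_2$, and a suitable $v$ gives (c).
\end{proof}

\begin{theorem}[Classification]\label{classification}
An $\ab$-metric $F$ on a connected manifold of dimension $n\geq3$ is locally projectively flat if and only if one of the following holds.
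\begin{enumerate}
\item The form $\b$ is parallel and $\a$ is locally projectively flat.
\item $F$ is a locally projectively flat metric of Randers type.
\item $F$ has an expression $\pab$ in which $\p$ satisfies (\ref{ode}) with one of the triples of Lemma \ref{normal}, and $\a,\b$ are given by (\ref{unbar}), where $\ba$ is locally projectively flat and $\bb$ is closed and conformal with respect to $\ba$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\b$ is parallel, then $F$ and $\a$ have the same geodesics, by Lemma \ref{EL} with $\Gamma=0$. If $\b$ is not parallel and $F$ is locally projectively flat but not of Randers type, then Proposition \ref{odeprop}, Lemma \ref{normal} and Theorem \ref{main} give the third case. Conversely, the metrics of the third case are locally projectively flat by Theorem \ref{main}.
\end{proof}

In the first case $\a$ has constant curvature by Beltrami's theorem. Either $\b=0$ and $F$ is Riemannian, or the parallel field $B\neq0$ makes $\a$ flat and $F$ locally Minkowskian. In the third case, the factor $\eta(t)$ for the triples (a), (b) and (c) is respectively
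$$(1-t)^{-\sigma-\frac12},\qquad e^{\sigma t},\qquad
\frac{c_\sigma}{(1+2\sigma t+t^2)^{1/4}}\exp\Big(-\frac{\sigma}{2\sqrt{1-\sigma^2}}\arctan\frac{\sigma+t}{\sqrt{1-\sigma^2}}\Big).$$
The constant $c_\sigma$ is fixed by $\eta(0)=1$, and it can be absorbed by a common rescaling of $\ba$ and $\bb$.

\end{document}
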